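# A SHORT PROOF OF THE ORACLE INEQUALITY FOR THE DENSITY OF REGRESSION ERRORS

Claude

*Autonomous unpublished manuscript*

Efromovich (2005) showed that a blockwise-shrinkage density estimate, applied to the residuals of a nonparametric regression, asymptotically matches the mean integrated squared error (MISE) of the same estimate applied to the unobserved errors. This article gives a short, self-contained proof. It covers heteroscedastic regression with bounded errors that may depend on the predictor, and homoscedastic regression with errors on the real line. Residuals are never paired with the errors they replace. Instead, both risks are compared with one explicit benchmark, and a single lemma handles the design density, the regression function and the scale function. The remainder in the oracle inequality improves from $b_n^3/n$ to $b_n\ln(b_n)/n$, where $b_n$ is of order $\ln\ln n$.

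**1. Introduction.** Consider independent and identically distributed (i.i.d.) pairs $(X_l,Y_l)$ satisfying

$$Y_l=m(X_l)+\sigma(X_l)\xi_l,\qquad l=1,\dots,n. \tag{1.1}$$

The functions $m$ and $\sigma$ and the density $p$ of the predictor are unknown, and the aim is to estimate the density of the errors. An oracle that sees the errors can use the adaptive Efromovich–Pinsker (EP) estimate. Pinsker conjectured that the same estimate, computed from residuals, does asymptotically as well. Theorem 1 of Efromovich [5] confirms this.

The proof in [5] compares residuals with errors observation by observation. It expands each empirical Fourier coefficient to fifth order and bounds second and fourth moments of the differences. It then examines the ways in which the two sets of random shrinkage weights can disagree. The main moment bounds are left to technical reports. A version without data splitting is treated in [6]. I have not seen those reports or the proofs in [6], so comparisons here refer to the published argument of [5].

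Plancade [12, 13] studies other estimators by conditioning on the observations used to fit the regression, which makes the residuals i.i.d. Her bounds contain the integrated risk of the regression estimate. In the present setting that risk is of order $n^{-2/3}$, too large for Pinsker's conjecture. Kernel estimates based on residuals are studied by Samb [14].

The proof below uses the same conditioning and rests on two statements.

- For an i.i.d. sample with a bounded density, the risk of the EP estimate is close *from both sides* to the risk of the blockwise Wiener filter.
- Apart from a term well below the thresholds, the Fourier coefficients of the conditional law of a residual differ from those of an error by a nearly parametric amount.

The square root of the Wiener risk is a Lipschitz function of the coefficients, so the theorem follows from the triangle inequality.

Both statements build on known ideas. Comparison with the Wiener filter through moments of the block energy comes from Efromovich [4, 8], and a lower-bound oracle inequality appears in [7]. That the regression error matters, to first order, only through its averages is familiar from [1, 11]. Estimates that are rate optimal and also have root-$n$ accurate averages are the subject of Bickel and Ritov [2] and Giné and Nickl [9]. None of these results is used; every step is proved here from textbook inequalities.

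Section 2 states the theorem and its two ingredients, and Section 3 contains remarks. Appendix A proves the theorem and analyzes the residuals. Appendix B analyzes the EP estimate for direct data.

**2. Matching the Pinsker oracle.** The models, assumptions and estimates are those of [5].

2.1. *Model and assumptions for finite support.* In (1.1), $X\in[0,1]$, and $\xi$ takes values in a known interval $[a,a+b]$ and may depend on $X$. That $m$ and $\sigma$ are the regression and scale functions means that $E(\xi|X)=0$ and $E(\xi^2|X)=1$. Let $\psi(u|x)$ be the conditional density of $\varepsilon:=(\xi-a)/b$. The target is $f(u):=\int_0^1\psi(u|x)p(x)\,dx$ on $[0,1]$.

ASSUMPTION A. The functions $m$, $p$ and $\sigma$ have bounded derivatives on $[0,1]$, and $p$ and $\sigma$ are bounded away from zero.

ASSUMPTION B (Finite support). The derivative $\partial_x\partial_u^2\psi$ exists and is bounded on $[0,1]^2$, and $\psi(u|x)=0$ for $u\notin(0,1)$.

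Besides $\psi(0|x)=\psi(1|x)=0$, only the following consequence is used:

$$\psi \text{ and } \partial_u\psi \text{ are bounded, and Lipschitz in } x \text{ uniformly in } u\in[0,1]. \tag{2.1}$$

To verify it, note that $\psi(\cdot|x)-\psi(\cdot|x')$ vanishes at $0$ and $1$ and has second derivative at most $C|x-x'|$ in absolute value. By Rolle's theorem, the function and its first derivative obey the same bound. Finally, $\partial_u\psi(\cdot|0)$ is continuous and hence bounded.

2.2. *Model and assumption for infinite support.* Here $\sigma\equiv1$, and $\xi$ is independent of $X$ with zero mean and finite variance. The target $f$ is the density of $\xi$, and $h$ is its characteristic function.

ASSUMPTION B (Infinite support). $\int_{-\infty}^\infty(1+v^4)|h(v)|^2dv<\infty$.

In particular, $h$ is integrable and $f$ is bounded.

2.3. *Notation.* Put $b_n:=4+\ln\ln(n+20)$. Let $n_1$ and $S$ be the smallest integers larger than $n/b_n$ and $n^{1/3}$, respectively, and put $n_2:=n-3n_1$. Set $\varphi_0:=1$ and $\varphi_j(z):=2^{1/2}\cos(\pi jz)$ for all real $z$, and set

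$$D(y,x):=\sum_{s=0}^S\varphi_s(y)\varphi_s(x).$$

Generic constants $C$, and the meaning of "large $n$," depend only on the bounds in the assumptions and on the variance of $\xi$.

2.4. *Residuals.* Let $\sum^{(i)}$ denote summation over $(i-1)n_1<l\le in_1$. Define

$$\tilde p(x):=n_1^{-1}\sum\nolimits^{(1)}D(X_l,x),\qquad \hat p:=\max(b_n^{-1},\tilde p),\qquad \hat m(x):=n_1^{-1}\sum\nolimits^{(2)}\frac{Y_l}{\hat p(X_l)}D(X_l,x),$$

$$\tilde\sigma^2(x):=n_1^{-1}\sum\nolimits^{(3)}\frac{(Y_l-\hat m(X_l))^2}{\hat p(X_l)}D(X_l,x),\qquad \hat\sigma:=\min\big(\max((\tilde\sigma^2)_+^{1/2},b_n^{-1}),b_n\big).$$

The vector $\hat{\mathbf Z}$ consists of the residuals of the remaining $r$ observations. For finite support, $r=n_2$ and

$$\hat\varepsilon_l:=\frac{Y_l-\hat m(X_l)}{b\hat\sigma(X_l)}-\frac ab .$$

For infinite support, $r=n-2n_1$ and $\hat\xi_l:=Y_l-\hat m(X_l)$; Section 3.1 explains a misprint in [5] at this point. The vector $\mathbf Z$ consists of all $n$ true errors, $\varepsilon_l$ or $\xi_l$, respectively.

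2.5. *The EP estimate.* Put $L_k:=k^2$, $t_k:=\ln^{-2}(2+k)$ and $J_k:=L_1+\dots+L_k$, with $J_0:=0$. The cutoff $K$ is the smallest integer with $J_K\ge n^{1/5}b_n$. Thus $J_k\le k^3$ and $K^3\le Cn^{1/5}b_n$.

For finite support, $B_k$ is the set of integers in $(J_{k-1},J_k]$, and $\Phi_k(z):=(\varphi_j(z))_{j\in B_k}$ is a Euclidean vector. For infinite support, $B_k$ is that interval itself, and $\Phi_k(z):=(e^{ivz})_{v\in B_k}$ is an element of $L_2(B_k)$ with the real inner product $\langle w,w'\rangle:=\operatorname{Re}\int w\overline{w'}$. In both cases $\|\Phi_k(z)\|^2\le2L_k$. For a vector $\gamma=(\gamma_1,\dots,\gamma_K)$ of blocks, write $\|\gamma\|^2:=\sum_k\|\gamma_k\|^2$.

Given any sample $Z_1,\dots,Z_r$, put $\nu_k:=L_k/r$ and

$$y_k:=\frac1r\sum_{l=1}^r\Phi_k(Z_l),\qquad \hat\mu_k:=\Big(1-\frac{\nu_k}{\|y_k\|^2}\Big)I\big(\|y_k\|^2>(1+t_k)\nu_k\big),\qquad T_k:=\hat\mu_ky_k .$$

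The EP estimate $\hat f_P(u)$ is $1+\sum_{k\le K}\langle T_k,\Phi_k(u)\rangle$ for finite support and $\pi^{-1}\sum_{k\le K}\langle T_k,\Phi_k(u)\rangle$ for infinite support. The *Pinsker oracle* is $\hat f_P(\cdot,\mathbf Z)$.

ASSUMPTION C. The statistician knows and uses the oracle's blocks, thresholds and cutoff.

Let $\theta_k$ be the expectation of $\Phi_k$ at a true error. By the Parseval and Plancherel identities,

$$\int(\hat f_P-f)^2=c^*\big(\|T-\theta\|^2+\mathcal B\big). \tag{2.2}$$

Here $c^*$ is $1$ or $\pi^{-1}$. The energy $\mathcal B\ge0$ of $f$ beyond frequency $J_K$ does not depend on the sample.

2.6. *Main assertion.*

THEOREM 1. *Let Assumptions A, B and C hold, for either finite or infinite support. There is a finite constant $P^*$ such that, whenever $\min(n_1,n_2)>4$,*

$$E\int(\hat f_P(u,\hat{\mathbf Z})-f(u))^2du\le\Big(1+\frac{P^*}{\ln b_n}\Big)E\int(\hat f_P(u,\mathbf Z)-f(u))^2du+\frac{P^*b_n\ln b_n}{n}. \tag{2.3}$$

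Since $b_n\ln b_n\le b_n^3$, this contains Theorem 1 of [5]. The benchmark used in the proof is the Wiener risk

$$\rho_r^2(\gamma):=\sum_{k\le K}\frac{\|\gamma_k\|^2\nu_k}{\|\gamma_k\|^2+\nu_k}=\min_{\lambda\in[0,1]^K}\sum_{k\le K}\big[\lambda_k^2\nu_k+(1-\lambda_k)^2\|\gamma_k\|^2\big].$$

The second expression and the triangle inequality give, for $r\le n$,

$$\rho_r(\gamma)\le\rho_r(\theta)+\|\gamma-\theta\|\le(n/r)^{1/2}\rho_n(\theta)+\|\gamma-\theta\|. \tag{2.4}$$

PROPOSITION 1 (Direct data). *Let $n_1\le r\le n$, and let $Z_1,\dots,Z_r$ be i.i.d. with a density bounded by $M$. In the finite-support case, suppose that they lie in $[-1,2]$. Let $\gamma$ be a nonrandom vector with*

$$\|E\Phi_k(Z_1)-\gamma_k\|^2\le t_k^2\nu_k/64,\qquad k\le K. \tag{2.5}$$

*Then, with $C$ depending only on $M$,*

$$\Big|\big(E\|T-\gamma\|^2\big)^{1/2}-\rho_r(\gamma)\Big|\le C\Big(\frac{\rho_r(\gamma)}{\ln b_n}+\Big(\frac{b_n}r\Big)^{1/2}\Big).$$

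Let $\mathcal F$ be generated by the first $n-r$ observations. Given $\mathcal F$, the residuals are i.i.d.

PROPOSITION 2 (Residuals). *For large $n$ there are an event $G\in\mathcal F$ with $P(G^c)\le Cn^{-2}$ and an $\mathcal F$-measurable vector $\gamma$ such that*

$$E\{\|\gamma-\theta\|^2I_G\}\le C/n_1 .$$

*On $G$, the conditional law of the residuals satisfies the hypotheses of Proposition 1 with this $\gamma$ and with $M\le C$.*

**3. Discussion.** The first two remarks justify the reading of [5] adopted above. They are not needed for the proof.

3.1. Display (3.5) of [5] starts the infinite-support residuals at $l=n-2n_1+1$, which leaves only $2n_1$ of them. The starting index must be $2n_1+1$. To see this, take $h(v)=(1+v^2)^{-2}$, for which $\rho_r^2(\theta)\asymp r^{-7/8}$ and $\mathcal B=O(n^{-7/5})$. Both propositions apply with $r=2n_1$. They show that the plug-in MISE would exceed the oracle's by a factor of order $b_n^{7/8}$.

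3.2. The cutoff must be common to the two estimates, as it is in display (A.1) of [5]. If it is recomputed from $r$, then for large $n$ the last block is lost, because $n^{1/5}b_n-r^{1/5}b_r\ge0.4n^{1/5}$, which exceeds $L_K$.

That loss can matter. Let $f_0$ be a symmetric density with finite variance whose characteristic function vanishes outside $[-1,1]$. Along a sufficiently sparse sequence of sample sizes, put $\omega_i:=J_K-2$, and take

$$f(z):=f_0(z)\Big(1+\sum_i\omega_i^{-2.1}\cos(\omega_iz)\Big).$$

Assumption B holds. Along the sequence, losing the last block costs order $n^{-0.84}b_n^{-4.2}$, while Proposition 1 bounds the oracle's MISE by $Cn^{-13/15}b_n^{2/3}$, which is of smaller order. The proof of (2.3) applies unchanged to any smaller common cutoff.

3.3. For finite support, the proof uses one derivative of $\psi$ in $u$ rather than two. For infinite support, it uses no moment of $\xi$ beyond the second. Data splitting is essential to the argument, so the unsplit estimate of [6] is not covered.

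## APPENDIX A: PROOFS

PROOF OF THEOREM 1. Put $\delta:=1/\ln b_n$ and $\rho:=\rho_n(\theta)$, and define

$$A^2:=E\|T(\hat{\mathbf Z})-\theta\|^2,\qquad A_0^2:=E\|T(\mathbf Z)-\theta\|^2 .$$

Always $\|T-\theta\|^2\le8J_K$. Any bounded range of $n$ can therefore be absorbed into $P^*$, and we take $n$ large.

Proposition 1, applied to the true errors with $\gamma=\theta$, gives

$$A_0\ge(1-C\delta)\rho-Cn_1^{-1/2}. \tag{A.1}$$

Now apply it to the residuals, conditionally on $\mathcal F$. By (2.4) and $n/r\le1+C\delta$, on $G$ we have

$$\big(E\{\|T(\hat{\mathbf Z})-\theta\|^2\mid\mathcal F\}\big)^{1/2}\le(1+C\delta)\rho+Cn_1^{-1/2}+C\|\gamma-\theta\|.$$

The event $G^c$ contributes at most $CJ_Kn^{-2}$ to $A^2$. Proposition 2, Minkowski's inequality and (A.1) yield

$$A\le(1+C\delta)\rho+Cn_1^{-1/2}\le(1+C\delta)A_0+Cn_1^{-1/2}.$$

Squaring with $(x+y)^2\le(1+\delta)x^2+(1+\delta^{-1})y^2$ gives $A^2\le(1+C\delta)A_0^2+C/(\delta n_1)$. Add $\mathcal B$ to both sides and use (2.2). $\square$

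*Preliminaries for Proposition 2.* For functions on $[0,1]$, let $\Pi$ be the orthogonal projection with kernel $D$, and put

$$\|g\|_*:=\sup\Big\{\Big|\int_0^1gw\Big|:\ \|w\|_\infty+\operatorname{Lip}(w)\le1\Big\}.$$

For Lipschitz $w$, integration by parts and Bessel's inequality give $\sum_s(\pi s)^2(\int w\varphi_s)^2\le\operatorname{Lip}(w)^2$. With the Cauchy–Schwarz inequality, this implies

$$\|w-\Pi w\|_2\le\frac{C\operatorname{Lip}(w)}S,\qquad\|w-\Pi w\|_\infty\le\frac{C\operatorname{Lip}(w)}{S^{1/2}},\qquad\Big\|\sum_sc_s\varphi_s\Big\|_*^2\le C\sum_s\frac{c_s^2}{(1+s)^2}. \tag{A.2}$$

Call a random function $g$ *small* on an event $G$ (both depend on $n$) if

$$\|g\|_2\le Cn^{-0.32}\ \text{ and }\ \|g\|_\infty\le Cn^{-0.15}\ \text{ on }G,\qquad E\{\|g\|_*^2I_G\}\le C/n_1 .$$

The following rule will be used repeatedly.

(R) *If $g_1,g_2$ are small on $G$, $w_1,w_2$ are fixed Lipschitz functions, and $|g-w_1g_1-w_2g_2|\le C(g_1^2+g_2^2)$ on $G$, then $g$ is small on $G$.*

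Indeed, $|g|\le C(|g_1|+|g_2|)$ on $G$, which gives the first two bounds. For the third, $\|w_ig_i\|_*\le C\|g_i\|_*$, and the $\|\cdot\|_*$ norm of the remainder is at most its $L_1$ norm, which is $O(n^{-0.64})$.

Each of $\tilde p$, $\hat m$ and $\tilde\sigma^2$ has the form $\hat q=n_1^{-1}\sum^{(i)}V_lD(X_l,\cdot)$. The pairs $(X_l,V_l)$ are i.i.d. given the $\sigma$-field $\mathcal G$ of the earlier subsamples. Hence $E(\hat q|\mathcal G)=\Pi q^\circ$, where

$$q^\circ(x):=p(x)E(V_l\mid X_l=x,\mathcal G).$$

LEMMA A1. *Let $q$ be a fixed Lipschitz function, and let $q^\circ-q$ be small on $G\in\mathcal G$.*

(i) *The bias $\Pi q^\circ-q$ is small on $G$.*

(ii) *If also $|V_l|\le C$ on $G$, then $\hat q-q$ is small on an event $G'\subset G$, determined by the first $i$ subsamples, with $P(G\setminus G')\le Cn^{-2}$.*

PROOF. (i) Write $\Pi q^\circ-q=\Pi(q^\circ-q)+(\Pi q-q)$. The $L_2$ and uniform bounds follow from (A.2) and $\|\Pi g\|_\infty\le(2S+1)^{1/2}\|g\|_2$. Next,

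$$\int(\Pi q^\circ-q^\circ)w=\int(\Pi q^\circ-q^\circ)(w-\Pi w),$$

so on $G$ we have $\|\Pi q^\circ-q^\circ\|_*\le Cn^{-0.32}/S\le Cn_1^{-1/2}$. Adding $q^\circ-q$ gives the third bound.

(ii) Write $\hat q-\Pi q^\circ=\sum_{s\le S}c_s\varphi_s$, and let $G':=G\cap\{\max_s|c_s|\le n^{-0.49}\}$. Given $\mathcal G$, on $G$, each $c_s$ is an average of $n_1$ independent, centered, bounded variables. Hoeffding's inequality ([3], Theorem 2.8) gives

$$P(G\setminus G')\le2(S+1)\exp(-n_1n^{-0.98}/C)\le Cn^{-2}.$$

On $G'$, the $L_2$ and uniform norms of $\sum c_s\varphi_s$ are at most $CS^{1/2}n^{-0.49}$ and $CSn^{-0.49}$. Also $E\{c_s^2I_G\}\le C/n_1$, so the last bound in (A.2) shows that this sum is small on $G'$. Add the bias. $\square$

PROOF OF PROPOSITION 2. Lemma A1 with $V_l=1$ and $q^\circ=q=p$ shows that $\tilde p-p$ is small on an event $G_1$ with $P(G_1^c)\le Cn^{-2}$. For large $n$, on $G_1$, we have $\hat p=\tilde p\ge\min p/2$. By (R),

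$$\kappa:=p/\hat p-1=-(\tilde p-p)/p+O((\tilde p-p)^2)$$

is small on $G_1$. For $\hat m$ we have $V_l=Y_l/\hat p(X_l)$ and $q^\circ=m+m\kappa$, so Lemma A1 applies with $q=m$. Put $\Delta:=\hat m-m$.

*Finite support.* Here $Y$ is bounded, so $\Delta$ is small on an event $G_2\subset G_1$. For $\tilde\sigma^2$, the variables $V_l$ are bounded on $G_2$, and

$$q^\circ=(\sigma^2+\Delta^2)(1+\kappa)=\sigma^2+\sigma^2\kappa+O(\Delta^2).$$

By (R) and Lemma A1, $g:=\tilde\sigma^2-\sigma^2$ is small on an event $G\subset G_2$ with $P(G^c)\le Cn^{-2}$. We work on $G$, where for large $n$ the truncations in $\hat\sigma$ are inactive.

A residual equals $\varepsilon+H(\varepsilon,X)$, where $H(u,x):=\alpha(x)+\beta(x)u$ and

$$\beta:=\frac\sigma{\hat\sigma}-1=-\frac g{2\sigma^2}+O(g^2),\qquad\alpha:=-\frac{(1+\beta)\Delta}{b\sigma}+\frac{a\beta}b .$$

By (R), $\beta$ and $\alpha$ are small. In particular, $|\alpha|,|\beta|\le1/2$ for large $n$. The residual therefore lies in $[-1,2]$ and has conditional density at most $2\sup\psi$.

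Taylor's formula reads

$$\varphi_j(u+H)-\varphi_j(u)=H\varphi_j'(u)+\int_0^1(1-\tau)H^2\varphi_j''(u+\tau H)\,d\tau .$$

Integrate it against $\psi(u|x)p(x)$, and integrate by parts once in $u$. There are no boundary terms, because $\psi$ vanishes at $0$ and $1$. We get $E(\varphi_j(\hat\varepsilon)|\mathcal F)-E\varphi_j(\varepsilon)=\ell_j+R_j$, where

$$\ell_j:=-\int_0^1\varphi_j(u)\Lambda(u)\,du,\qquad\Lambda(u):=\int_0^1\big[\alpha\,\partial_u\psi+\beta\,\partial_u(u\psi)\big]p\,dx,$$

$$R_j:=-\int_0^1\!\!\int_0^1\frac{(1-\tau)p(x)}{1+\tau\beta(x)}\Big[\int_0^1\varphi_j'(u+\tau H)\,\partial_u(H^2\psi)\,du\Big]dx\,d\tau .$$

Take $\gamma_k:=\theta_k+(\ell_j)_{j\in B_k}$. By Bessel's inequality and (2.1),

$$\|\gamma-\theta\|\le\|\Lambda\|_2\le C(\|\alpha\|_*+\|\beta\|_*).$$

Hence $E\{\|\gamma-\theta\|^2I_G\}\le C/n_1$.

It remains to check (2.5). We have $|\partial_u(H^2\psi)|\le C(\alpha^2+\beta^2)$. The substitution $z=u+\tau H$ turns the bracket in $R_j$ into

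$$\pi j\int_{-1}^22^{1/2}\sin(\pi jz)F(z)\,dz,$$

where $F$ does not depend on $j$ and $|F|\le C(\alpha^2(x)+\beta^2(x))$. Apply Bessel's inequality on each of the three unit intervals, and then Minkowski's inequality in $(x,\tau)$. This gives

$$\sum_{j\in B_k}R_j^2\le CJ_k^2(\|\alpha\|_2^2+\|\beta\|_2^2)^2\le Ck^6n^{-1.28}\le C\nu_kK^4n^{-0.28}.$$

Since $K^4\le Cn^{4/15}b_n^{4/3}$, $4/15<0.28$ and $t_k^{-1}\le C\ln^2n$, condition (2.5) holds for large $n$.

*Infinite support.* Take $G:=G_1$. Given $\mathcal F$, the residual $\xi-\Delta(X)$ has density at most $\sup f$. Its characteristic function is $h\chi$, where

$$\chi(v):=\int_0^1e^{-iv\Delta(x)}p(x)\,dx .$$

Let $\gamma_k$ be the restriction of $h\chi$ to $B_k$, so that the left side of (2.5) is zero. By Assumption B, it suffices to prove that

$$E\{|\chi(v)-1|^2I_G\}\le C(v^2+v^4)/n_1 . \tag{A.3}$$

Let $E'$ denote expectation given the first subsample, and work on $G$. Then $E'V_l^2\le C$, and $\bar\Delta:=E'\Delta$ is small by Lemma A1(i). Consequently,

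$$E'\|\Delta\|_2^2\le\|\bar\Delta\|_2^2+CS/n_1\le Cn^{-0.64}.$$

The inequality $|e^{iz}-1-iz|\le z^2/2$ now gives

$$|E'\chi(v)-1|\le C|v|\,\|\bar\Delta\|_*+Cv^2n^{-0.64}. \tag{A.4}$$

To bound the variance with only two moments of $\xi$, we use the deterministic estimate

$$\Big|\int_0^1(e^{i\tau D(y,x)}-1)p(x)\,dx\Big|\le C|\tau|,\qquad y\in[0,1],\ \tau\in\mathbb R. \tag{A.5}$$

Its proof is the usual near–far splitting for singular integrals. We have $D(y,x)=D_0(x-y)+D_0(x+y)$, where

$$D_0(z):=\frac12+\sum_{s=1}^S\cos(\pi sz)=\frac{\sin((S+1/2)\pi z)}{2\sin(\pi z/2)} .$$

Thus $|D(y,x)|\le|x-y|^{-1}$ on $[0,1]^2$. The sums $\sum_{s=1}^Ss^{-1}\sin(sz)$ are bounded uniformly in $S$ and $z$ ([15], Chapter II). So $D(y,\cdot)$ has a uniformly bounded primitive, and integration by parts bounds the integral of $D(y,\cdot)p$ over any subinterval by $C$.

The set $\{|x-y|\le|\tau|\}$ contributes at most $C|\tau|$ to (A.5). Its complement consists of at most two intervals. There the linear term $i\tau D$ contributes at most $C|\tau|$, and the remainder contributes at most $C\tau^2\int_{|\tau|}^\infty z^{-2}dz=C|\tau|$. This proves (A.5).

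For $l$ in the second subsample, put $\Delta_l:=\Delta-n_1^{-1}V_lD(X_l,\cdot)$, and define $\chi_l$ from $\Delta_l$ as $\chi$ was defined from $\Delta$. Neither depends on the $l$th observation, and $E'\|\Delta_l\|_2^2\le Cn^{-0.64}$. With $\tau:=-vV_l/n_1$,

$$\chi-\chi_l=\int_0^1(e^{i\tau D(X_l,x)}-1)\big[1+(e^{-iv\Delta_l(x)}-1)\big]p(x)\,dx .$$

By (A.5), the Cauchy–Schwarz inequality and $\|D(y,\cdot)\|_2^2\le2S+1$,

$$|\chi-\chi_l|\le C|\tau|\big(1+|v|S^{1/2}\|\Delta_l\|_2\big).$$

The variables $\tau$ and $\Delta_l$ are conditionally independent, and $Sn^{-0.64}\le C$. The Efron–Stein inequality ([3], Theorem 3.1) therefore gives

$$E'|\chi-E'\chi|^2\le\sum\nolimits^{(2)}E'|\chi-\chi_l|^2\le C(v^2+v^4)/n_1 .$$

Together with (A.4), this proves (A.3). $\square$

## APPENDIX B: THE PINSKER ORACLE

PROOF OF PROPOSITION 1. Fix a block and drop the index $k$. Put

$$\bar\gamma:=E\Phi(Z_1),\qquad W_i:=\Phi(Z_i)-\bar\gamma,\qquad s:=\|\gamma\|^2,\qquad\mu:=\frac s{s+\nu}.$$

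Note that $t\le1$, $\nu=L/r\le C$ and $\|W_i\|^2\le8L$. By (2.5), $\|\bar\gamma\|^2\le C(s+\nu)$.

*Step 1: the block energy.* Since the density is bounded, the Parseval or Plancherel identity gives

$$E\langle w,\Phi(Z_1)\rangle^2\le C\|w\|^2\quad\text{for every } w. \tag{B.1}$$

Taking $w=\bar\gamma$ shows that $\|\bar\gamma\|\le C$. For infinite support, $\|\Phi\|^2=L$. For finite support, $\|\Phi\|^2=L+2^{-1/2}\sum_{j\in B}\varphi_{2j}$, and the last sum, evaluated at $Z_1$, has second moment at most $3ML$. In both cases,

$$E\|y-\bar\gamma\|^2=\nu\big(1+O(L^{-1/2})\big). \tag{B.2}$$

We claim that

$$d_0:=\frac{\|y\|^2-\|\bar\gamma\|^2-\nu}{s+\nu}\quad\text{satisfies}\quad Ed_0^4\le CL^{-2}. \tag{B.3}$$

Let $U_i:=\bar\gamma+r^{-1}(W_1+\dots+W_i)$ and $Q_i:=\|U_{i-1}\|^2+\nu$. In the expansion of $E\|W_1+\dots+W_i\|^4$, at most $3r^2$ terms are nonzero, and each is at most $(8L)^2$. Hence $EQ_i^2\le C(s+\nu)^2$.

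The variable $\|y\|^2-E\|y\|^2$ is the sum of the martingale differences

$$\eta_i:=2r^{-1}\langle U_{i-1},W_i\rangle+r^{-2}(\|W_i\|^2-E\|W_i\|^2).$$

Let $E_{i-1}$ denote expectation given $Z_1,\dots,Z_{i-1}$. By (B.1) and $\nu\le C$, we have $E_{i-1}\eta_i^2\le Cr^{-2}Q_i$ and $\eta_i^2\le Cr^{-1}Q_i$. Rosenthal's martingale inequality ([10], Theorem 2.12) gives

$$E\Big(\sum_i\eta_i\Big)^4\le C\Big[E\Big(\sum_iE_{i-1}\eta_i^2\Big)^2+\sum_iE\eta_i^4\Big]\le\frac{C(s+\nu)^2}{r^2}\le\frac{C(s+\nu)^4}{L^2}.$$

With (B.2), this proves (B.3).

*Step 2: the shrinkage weight.* Define $d$ by $1+d:=\|y\|^2/(s+\nu)=(1-\mu)\|y\|^2/\nu$. For every $y$,

$$(\hat\mu-\mu)^2\|y\|^2\le4t\mu\nu+8\nu d^2I(|d|>t/2). \tag{B.4}$$

There are two cases.

- Suppose $\|y\|^2>(1+t)\nu$. Then $\hat\mu-\mu=\nu d/\|y\|^2$, so the left side is at most $\nu d^2$. Also $d>t-2\mu$. If $|d|\le t/2$, it follows that $t\le4\mu$, and so $d^2\le t\mu$.
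- Suppose $\|y\|^2\le(1+t)\nu$. Then the left side is at most $2\mu^2\nu$, which suffices if $\mu\le2t$. Also $d\le t-\mu$. If $\mu>2t$, it follows that $|d|>\mu/2>t$, and so $2\mu^2\le8d^2$.

This proves (B.4). By (2.5),

$$|d-d_0|=\frac{|\|\bar\gamma\|^2-s|}{s+\nu}\le\frac{t(s\nu)^{1/2}/4+t^2\nu/64}{s+\nu}\le\frac t4 .$$

Thus $|d|>t/2$ implies $|d_0|\ge|d|/2>t/4$, and then $d^2\le64d_0^4/t^2$. Taking expectations in (B.4) and using (B.3), we obtain

$$E\{(\hat\mu-\mu)^2\|y\|^2\}\le4t\mu\nu+\frac C{rLt^2}. \tag{B.5}$$

*Step 3: summation.* In each block, write

$$\hat\mu y-\gamma=\big[\mu(y-\bar\gamma)-(1-\mu)\gamma\big]+\big[\mu(\bar\gamma-\gamma)+(\hat\mu-\mu)y\big].$$

We have $\mu^2\nu+(1-\mu)^2s=\mu\nu$ and $L_k^{-1/2}=k^{-1}\le Ct_k$. By (B.2), the first bracket has mean squared norm $\mu\nu+O(t\mu\nu)$. By (2.5) and (B.5), the second has mean squared norm at most $Ct\mu\nu+C/(rLt^2)$.

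Now $\sum_k\mu_k\nu_k=\rho_r^2(\gamma)$ and $\sum_kL_k^{-1}t_k^{-2}<\infty$. Minkowski's inequality, used in both directions, gives

$$\Big|\big(E\|T-\gamma\|^2\big)^{1/2}-\rho_r(\gamma)\Big|\le C\Big(\sum_{k\le K}t_k\mu_k\nu_k+\frac1r\Big)^{1/2}.$$

Blocks with $k\le b_n^{1/3}$ contribute at most $b_n/r$ to the sum. For the others, $t_k\le9/\ln^2b_n$, so they contribute at most $9\rho_r^2(\gamma)/\ln^2b_n$. $\square$
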